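\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathsf N}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\CLSI}{C_{\mathsf{LSI}}}

\title{The dimension dependence of log-concave sampling\\ with stochastic value queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the query complexity of sampling from a well-conditioned log-concave distribution on $\R^d$ when the log-density can only be evaluated with unbiased, light-tailed noise of size $\sigma$. For constant condition number and accuracy, it is $\widetilde\Theta(d+d^{1/4}\sigma^2)$. The best previous upper bound was $\tO(d+d\sigma^2)$. In particular, noise costs only logarithmic factors until its variance reaches $d^{3/4}$. The lower bound holds for all adaptive algorithms, even when the noise is Gaussian and the mode is known. We also give a high-accuracy sampler that uses $\tO(\kappa\,(d+d^{1/2}\sigma^2))$ queries at condition number $\kappa$.
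\end{abstract}

\section{Introduction}

Let $\mu\propto e^{-f}$ be a log-concave density on $\R^d$. Suppose that a query at $x$ returns only an unbiased estimate of $f(x)$, with noise of size $\sigma$. We show that when $f$ is well conditioned, one sample from $\mu$ costs
\[
\widetilde\Theta\big(d+d^{1/4}\sigma^2\big)\quad\text{queries}.
\]

The usual approach is to average estimates until the noise has constant variance, and then to run a chain that tolerates such noise. The penalty method \cite{CD99} and pseudo-marginal MCMC \cite{AR09} are used in this way, and their tuning theory recommends a variance of order one \cite{STRR15,DPDK15}. A chain that uses only values takes about $d$ steps, so the total cost is about $d\sigma^2$.

Chen, Chewi, Daskalakis and Rakhlin \cite[Theorem 3.5]{CCDR26b} proved a high-accuracy bound of this form, $\tO(\kappa d\max\{\sigma^2,1\})$, where $\kappa$ is the condition number. To our knowledge it is the best bound in this model. They expected that the dependence on $d$ could not be made sublinear, and they asked for lower bounds for stochastic queries that capture the dimension. Earlier work analyzed zeroth-order discretizations of the Langevin diffusion \cite{RSBG22}, and a different model in which one random Lipschitz function can be evaluated at several points \cite{GLL22}.

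Much more is known for gradient queries. With exact gradients, the high-accuracy dimension dependence was reduced to $d^{1/3}$ \cite{CCRZ26}, and $d^{o(1)}$ queries suffice at constant condition number and accuracy \cite{Ope26}. With stochastic gradients of bounded variance, the complexity is known in each fixed dimension \cite{OW26}.

Optimization suggests that the noise might cost only $\sigma^2$. Noisy zeroth-order minimization to accuracy $\eps$ has a lower bound of order $d^2\sigma^2/\eps^2$ \cite{Sha13}, but a sample minimizes $f$ only to accuracy $\eps\approx d$. The true coefficient of $\sigma^2$ turns out to lie strictly between this guess and the cost of averaging.

\subsection{Contributions}

Suppose that $f$ is strongly convex and smooth with condition number $\kappa$, and that its minimizer is known. We sample to total variation error $\delta$ using
\[
\tO\Big(\kappa d+\kappa\sigma^2\min\big\{d^{1/2},\ (\kappa d/\delta^2)^{1/4}\big\}\Big)\quad\text{stochastic value queries}
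\]
(Theorem~\ref{thm:upper}). The first term of the minimum is a high-accuracy guarantee, and it improves the coefficient of $\sigma^2$ in \cite{CCDR26b} by $d^{1/2}$. The second improves it by $d^{3/4}$ when $\kappa$ and $\delta$ are constant. A log-Sobolev inequality and a suitable initialization can replace strong convexity.

We then prove that every algorithm needs
\[
\Omega\big(d+d^{1/4}\sigma^2/\log^2 d\big)\quad\text{queries},
\]
already for $\kappa=3$, Gaussian noise and error $0.9$ (Theorem~\ref{thm:lower}). This answers the question of \cite{CCDR26b} about the dimension for value queries. The linear term they expected is necessary, but it does not multiply the variance.

The bounds match when $\kappa$ and $1/\delta$ are at most polylogarithmic. We do not determine the optimal dependence on $\kappa$ or $\delta$.

\section{Preliminaries}

\begin{assumption}[Stochastic value oracle]\label{as:oracle}
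A query at $x$ returns a fresh random variable $\wh f(x)$ with $\E\wh f(x)=f(x)$ and $\E\exp(|\wh f(x)-f(x)|/\sigma)\le2$. The law of the noise is unknown and may depend on $x$.
\end{assumption}

\begin{assumption}[Target and initialization]\label{as:target}
The function $f$ is $C^2$ with $\|\nabla^2f\|_{\rm op}\le\beta$, and $\mu\propto e^{-f}$ satisfies a log-Sobolev inequality with constant $\CLSI$. We write $\kappa=\beta\CLSI$, which is at least $1$. We can sample from some $\mu_0$ with $\log(1+\chi^2(\mu_0\|\mu))\le\Delta$.
\end{assumption}

If $f$ is $\alpha$-strongly convex with minimizer $x^\star$, we may take $\CLSI=1/\alpha$, $\mu_0=\N(x^\star,I/\beta)$ and $\Delta=\frac d2\log\kappa$.

\paragraph{Notation.}
We write $\mu_g\propto e^{-g}$, $\gamma=\N(0,I)$, and $P_tg(x)=\E g(x+\sqrt tZ)$ with $Z\sim\gamma$. The Euclidean norm is $|\cdot|$, the $L^q$ norm of a random variable is $\|\cdot\|_q$, and the total mass of a signed measure is $\|\cdot\|$. The letters $c,C$ denote absolute constants. Set
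\[
L=\lceil C_0\log(2+d+\Delta+\kappa+\sigma+1/\delta)\rceil,\qquad p=L^3,\qquad D=C(d+\Delta+L),
\]
with $C$ large. The notation $\tO$ hides fixed powers of $L$. An error is \emph{negligible} if it is at most $e^{-L}$ times a fixed polynomial in $L,d,\Delta,\kappa,\sigma,1/\delta$. All step sizes and accuracies in our algorithms are inverse polynomial in these quantities, so negligible errors can be summed over all subroutine calls. The constant $C_0$ is chosen last, so that their total is below $\delta/10$.

\begin{definition}
A potential $f$ is \emph{standard} if $\frac12I\preceq\nabla^2f\preceq\frac32I$ and $|\nabla f(0)|\le\sqrt D$.
\end{definition}

\section{Sampling with stochastic value queries}\label{sec:upper}

Section~\ref{ss:fors} recalls first-order rejection sampling. Section~\ref{ss:obs} uses it to turn noisy values into smoothed gradients with Gaussian noise, which already gives the exponent $1/2$. Section~\ref{ss:core} reaches the exponent $1/4$, and Section~\ref{ss:main} states the general guarantee.

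\subsection{Background on first-order rejection sampling (FORS)}\label{ss:fors}

FORS \cite[Theorem 3.1]{CCDR26a} takes a proposal $q$ and, for each $x$, a random variable $W\in[-1,1]$. It draws $x\sim q$ and $J\sim\mathsf{Poisson}(2)$, accepts with probability $\prod_{j\le J}(1+W_j)/2$, and otherwise repeats. The output has density proportional to $q(x)e^{\E[W\mid x]}$. With probability $1-e^{-L}$ it uses $O(L)$ proposals and copies of $W$, and we stop it at that budget. We need the following form.

\begin{lemma}\label{lem:fors}
Let $x\sim q$, and suppose that $\E e^{2\ell(x)}\le2$, $\|W\|_L\le e^{-2}$ and $\|\E[W\mid x]-\ell(x)\|_2\le e^{-L}$. Then FORS, with $W$ clipped to $[-1,1]$, samples from the density proportional to $qe^\ell$ with total variation error $O(e^{-L})$.
\end{lemma}

\subsection{Gaussian observations and Gaussian tilts}\label{ss:obs}

A sampler has to inject Gaussian noise in any case. If the error of a gradient estimate is Gaussian with known covariance, it can serve as that noise and need not be averaged away. Approximate versions of this idea appear in \cite{DNR23}. For smoothed gradients it can be made essentially exact.

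\begin{proposition}[Gaussian observations]\label{prop:obs}
Let $\wh\phi(z)$ be an unbiased estimator of $\phi(z)$, and suppose that $\|\wh\phi(Z)-\E\phi(Z)\|_L\le b$ for $Z\sim\gamma$. Let $\varsigma>0$ and $k=1+b^2/\varsigma^2$. Then $\tO(k)$ calls to $\wh\phi$ give a sample from $\N(\E[Z\phi(Z)],\varsigma^2I)$, with total variation error $\tO(k)e^{-L}$.
\end{proposition}

To \emph{observe} a vector $\Theta$ with variance $\varsigma^2$ means to sample from $\N(\Theta,\varsigma^2I)$.

\begin{corollary}\label{cor:obs}
Let $f$ be standard, and let $\Theta=\int\nabla P_{t_\omega}f(x_\omega)\,w(d\omega)$ for a known signed measure $w$. Suppose that $t\le t_\omega\le1$ and $|x_\omega|=\tO(\sqrt D)$. Then $\Theta$ can be observed with variance $\varsigma^2$, up to negligible error, using
\[
\tO\Big(1+\frac{\|w\|^2}{\varsigma^2}\Big(\frac{\sigma^2}{t}+D\Big)\Big)\quad\text{queries}.
\]
\end{corollary}

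An observation supplies a correctly centered proposal, although the center itself stays unknown.

\begin{theorem}[Gaussian tilts]\label{thm:tilt}
Suppose that $g$ has a value oracle as in Assumption~\ref{as:oracle}, that $\|\nabla^2g\|_{\rm op}\le\eta$ and $|\nabla g(0)|\le A\le\sqrt D$, and that $\eta\sqrt D\le L^{-C}$. Then $\tO(1+\sigma^2+A^2)$ queries suffice to sample from the density proportional to $e^{-g}\gamma$ with negligible error.
\end{theorem}

\subsection{Sampling at the scale $d^{-1/4}$}\label{ss:core}

\begin{theorem}\label{thm:core}
Let $f$ be standard, let $\eps\in(0,1)$ be inverse polynomial, and put $h=\sqrt\eps\,D^{-1/4}L^{-C}$ with $C$ large. The algorithm below makes $\tO(D+\sigma^2/h+1/h^2)$ queries. Up to total variation $\eps^2$ and a negligible error, its output has a law $\nu$ with $W_2(\nu,\mu_f*\N(0,hI))\le\eps$.
\end{theorem}

The algorithm follows the Langevin diffusion for $f_h=-\log P_he^{-f}$. We can afford to observe $\nabla P_hf$, but it is not close enough to $\nabla f_h$. The difference involves gradients smoothed at scales $t\ll h$, and observing those directly costs $\sigma^2/t$. We first split the difference by scale, and then reduce the cost of each piece.

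\paragraph{The sketch.}
Fix $y$ and a Brownian motion $B$ on $[0,h]$. Put $t_j=2^{-j}h$, $s_j=h-t_j$ and $I_j=[s_j,s_{j+1}]$. Define a path by $x(0)=y$, $x_j=x(s_j)$ and
\[
x(s)=x_j+B_s-B_{s_j}-\frac{s-s_j}{t_{j+1}}\,S_j\qquad(s\in I_j).
\]
Here, with $a_s=\nabla P_{h-s}f(x(s))$, the shifts are
\[
S_0=0,\qquad S_1=ha_0+\int_{I_0}(a_s-a_0)\,ds,\qquad S_j=\int_{I_{j-1}}(a_s-a_0)\,ds\quad(j\ge2).
\]
We call this path the \emph{sketch} at $y$. It is a delayed approximation of the F\"ollmer process \cite{Fol85}. It can be generated without knowing the shifts: an observation of $-S_j$ with variance $t_{j+1}$ gives $x_{j+1}-x_j$, and a Brownian bridge fills in the rest of $I_j$. We will show that, up to an error of order $h^2\sqrt D$ at typical $y$,
\begin{equation}\label{eq:scales}
\nabla f_h(y)\approx F_0(y)+\sum_{j=1}^JF_j(y),\qquad F_0=\nabla P_hf,\quad
F_j(y)=\E\big[\nabla P_{t_j}f(x_j-S_j)-\nabla P_{t_j}f(x_j)\big],
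\end{equation}
where $J=\lceil\frac12\log_2(1/h)\rceil$.

\paragraph{Amplifying the shift.}
Fix $2\le j\le J$, and write $t=t_j$ and $H=\sqrt{h/t}$. Interpolation (Lemma~\ref{lem:interp}) gives a signed measure $\omega$ on $p+1$ points of $[-H,H]$ such that $\|\omega\|=\tO(1/H)$ and
\[
\lambda=\delta_1-\delta_0-\omega\quad\text{annihilates all polynomials of degree at most }p.
\]
Let $\wh S=S_j+\varsigma\xi$ be an observation of $S_j$ with $\varsigma=\sqrt t/(2H)$, and put $t(r)=t-r^2\varsigma^2$. Define
\begin{align*}
\Xi&=\int\nabla P_{t(r)}f(x_j-r\wh S)\,\omega(dr),& G_j(y)&=\E\,\Xi,\\
Q&=\int P_{t(r)}f(x_j-r\wh S)\,\lambda(dr),& V_j(y)&=\E[ZQ]/\sqrt{s_1},\qquad Z=B_{s_1}/\sqrt{s_1}.
\end{align*}
Then $F_j\approx G_j+V_j$, and the two terms are cheap for different reasons. The term $G_j$ uses shifts up to $H$ times too long, with weights of order $1/H$. This divides the cost $\sigma^2/t$ by $H^2$. The term $V_j$ corrects the error made by lengthening the shifts. Since $\lambda$ cancels the effect of $\xi$ to order $p$, the scalar $Q$ fluctuates so little that it can be differentiated at the coarse scale $h$.

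\paragraph{The algorithm.}
There are $n=2J$ modules, one for each of the forces $F_0$, $F_1$, and $G_j,V_j$ with $2\le j\le J$. Each module has a period $\tau$ and maintains a path starting at $0$. Let $Y$ be the sum of these paths. The output is $Y_L$.

At time $k\tau$, a module reads $Y$ on $I=[(k-1)\tau,k\tau]$. It draws $s^*$ uniformly from $I$, sets $y=Y_{s^*}$, and observes the vector $\Theta$ below with variance $2\tau/n$; for $k=0$ we take $\Theta=0$. Over the next period its path moves by minus this observation, along a Brownian bridge of variance rate $2/n$. Each call uses fresh sketches at $y$.
\begin{itemize}
\item Force $F_0$: $\tau=h^2$ and $\Theta=\int_I\nabla P_hf(Y_s)\,ds$.
\item Force $F_1$: $\tau=h$. Let $y_0=Y_{(k-1)\tau}$, and let $S'$ be an observation of $-h\nabla P_hf(y_0)$ with variance $h/2$. Take
\[
\Theta=\int_I\big[\nabla P_{h/2}f(Y_s+S')-\nabla P_hf(Y_s)\big]ds+\tau\big[\nabla P_{t_2}f(x_2)-\nabla P_{h/2}f(y+S')\big].
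\]
\item Force $G_j$: $\tau=hH^2$ and $\Theta=\tau\,\Xi$.
\item Force $V_j$: $\tau=hH^2$ and $\Theta=\tau V_j(y)$.
\end{itemize}
The last observation applies Proposition~\ref{prop:obs} to $\phi(z)=\tau s_1^{-1/2}\E[Q\mid Z=z]$. All others use Corollary~\ref{cor:obs}. Brownian bridges are sampled only at the finitely many times where they are needed.

\subsection{Log-concave sampling}\label{ss:main}

We combine these subroutines with the proximal sampler \cite{LST21,CCSW22}.

\begin{theorem}\label{thm:upper}
Under Assumptions~\ref{as:oracle} and~\ref{as:target}, for each $\delta\in(0,1)$, one can sample from $\mu$ with total variation error $\delta$ using at most
\[
\tO\Big(\kappa D+\kappa\sigma^2\min\big\{D^{1/2},\ (\kappa D/\delta^2)^{1/4}\big\}\Big)
\]
queries. If $f$ is strongly convex with known minimizer, then $D=\tO(d)$.
\end{theorem}

\section{Lower bound: the exponent $1/4$ is optimal}\label{sec:lower}

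\subsection{A dimension-dependent lower bound}

\begin{theorem}[Lower bound]\label{thm:lower}
There are $c,d_0>0$ such that the following holds for all $d\ge d_0$ and $\sigma>0$. Suppose that a query at $x$ returns $f(x)+\N(0,\sigma^2)$. For every randomized adaptive algorithm that makes at most
\[
c\,\big(d+d^{1/4}\sigma^2/\log^2d\big)
\]
queries, there is a smooth $f$ with $\frac12I\preceq\nabla^2f\preceq\frac32I$ and $\nabla f(0)=0$ on which its total variation error exceeds $0.9$.
\end{theorem}

This noise satisfies Assumption~\ref{as:oracle} with parameter $2\sigma$. Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore give the following.

\begin{corollary}
Fix $\kappa\ge3$ and $\delta\in(0,0.9]$. For strongly convex potentials with condition number $\kappa$ and known minimizer, the minimax number of stochastic value queries is $\widetilde\Theta(d+d^{1/4}\sigma^2)$.
\end{corollary}

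\subsection{The hard instance}

We perturb $|x|^2/2$ by a Gaussian field $\psi$ with standard deviation $\Lambda$ and correlation length $\rho$. Ignoring logarithms, the Hessian bound allows $\rho^2=\Lambda\sqrt d$. A typical sample lies in a valley where $\psi\approx-\Lambda^2$. We add a force of size $a=\Lambda^2/\rho$ in a hidden direction $v$, and switch it on only in these valleys. A sampler must learn about $a^2$ nats of information on $v$.

It can do so in two ways. Finding a new valley costs $\sigma^2$ queries and yields one linear measurement of $v$, for a total cost of $a^2\sigma^2$. Probing within a valley already found moves the query by at most $\rho$, for a total cost of $(d/\rho^2)\sigma^2$. Both costs equal $d^{1/4}\sigma^2$ when $\Lambda=d^{1/4}$. Appendix~\ref{app:lower} turns this description into a proof.

\begin{remark}[Related constructions]
Rajaraman \cite{Raj26} proved lower bounds for bandit convex optimization by making a signal visible only on a set that the learner must first locate. Here the minimizer is known, and the set is selected by the Gibbs measure. We locate it with the second-moment calculation of the random energy model \cite{Der81}.
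\end{remark}

\section{Conclusion}

For well-conditioned log-concave sampling at constant accuracy, stochastic value queries have complexity $\widetilde\Theta(d+d^{1/4}\sigma^2)$. Two questions remain. (1) Can the exponent $1/4$ be attained with polylogarithmic dependence on $1/\delta$? Our high-accuracy bound has exponent $1/2$. (2) What is the joint dependence on $\kappa$ and $d$?

\begin{thebibliography}{CCDR26b}\small
\bibitem[AR09]{AR09} C. Andrieu and G. Roberts. The pseudo-marginal approach for efficient Monte Carlo computations. \emph{Ann. Statist.}, 2009.
\bibitem[BGL14]{BGL14} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem[CD99]{CD99} D. Ceperley and M. Dewing. The penalty method for random walks with uncertain energies. \emph{J. Chem. Phys.}, 1999.
\bibitem[CCDR26a]{CCDR26a} F. Chen, S. Chewi, C. Daskalakis and A. Rakhlin. High-accuracy sampling for diffusion models and log-concave distributions. arXiv:2602.01338.
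\bibitem[CCDR26b]{CCDR26b} F. Chen, S. Chewi, C. Daskalakis and A. Rakhlin. High-accuracy log-concave sampling with stochastic queries. arXiv:2602.14342.
\bibitem[CCRZ26]{CCRZ26} F. Chen, S. Chewi, A. Rakhlin and M. S. Zhang. Exact simulation of diffusions and improved algorithms for log-concave sampling. arXiv:2608.05022.
\bibitem[CCSW22]{CCSW22} Y. Chen, S. Chewi, A. Salim and A. Wibisono. Improved analysis for a proximal algorithm for sampling. \emph{COLT}, 2022.
\bibitem[DNR23]{DNR23} A. Das, D. Nagaraj and A. Raj. Utilising the CLT structure in stochastic gradient based sampling. \emph{COLT}, 2023.
\bibitem[Der81]{Der81} B. Derrida. Random-energy model: an exactly solvable model of disordered systems. \emph{Phys. Rev. B}, 1981.
\bibitem[DPDK15]{DPDK15} A. Doucet, M. Pitt, G. Deligiannidis and R. Kohn. Efficient implementation of Markov chain Monte Carlo when using an unbiased likelihood estimator. \emph{Biometrika}, 2015.
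\bibitem[Eld13]{Eld13} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{GAFA}, 2013.
\bibitem[F\"ol85]{Fol85} H. F\"ollmer. An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic Differential Systems}, 1985.
\bibitem[GLL22]{GLL22} S. Gopi, Y. T. Lee and D. Liu. Private convex optimization via exponential mechanism. \emph{COLT}, 2022.
\bibitem[LST21]{LST21} Y. T. Lee, R. Shen and K. Tian. Structured logconcave sampling with a restricted Gaussian oracle. \emph{COLT}, 2021.
\bibitem[Ope26]{Ope26} OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, 2026.
\bibitem[OW26]{OW26} W. Ou and X. Wang. Tight sampling complexity with stochastic gradient oracles in fixed dimensions. arXiv:2609.12590.
\bibitem[Pis86]{Pis86} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, 1986.
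\bibitem[Raj26]{Raj26} N. Rajaraman. The price of hidden curvature. Preprint, 2026.
\bibitem[RSBG22]{RSBG22} A. Roy, L. Shen, K. Balasubramanian and S. Ghadimi. Stochastic zeroth-order discretizations of Langevin diffusions for Bayesian inference. \emph{Bernoulli}, 2022.
\bibitem[Sha13]{Sha13} O. Shamir. On the complexity of bandit and derivative-free stochastic convex optimization. \emph{COLT}, 2013.
\bibitem[STRR15]{STRR15} C. Sherlock, A. Thiery, G. Roberts and J. Rosenthal. On the efficiency of pseudo-marginal random walk Metropolis algorithms. \emph{Ann. Statist.}, 2015.
\end{thebibliography}

\appendix

\section{Technical tools}

A \emph{Gaussian seed} consists of finitely many standard Gaussian vectors and a Brownian motion, the latter with its Cameron--Martin norm. Write $\partial F$ for the gradient of a function of the seed. We use the Maurey--Pisier inequalities \cite{Pis86}: for $q\ge2$,
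\begin{equation}\label{eq:MP}
\|F-\E F\|_q\le C\sqrt q\,\big\||\partial F|\big\|_q,\qquad \E e^{F-\E F}\le\E e^{\pi^2|\partial F|^2/8}.
\end{equation}
If $F$ is $K$-Lipschitz, then also $\E e^{F-\E F}\le e^{K^2/2}$. By the Marcinkiewicz--Zygmund inequality, averaging $k$ conditionally i.i.d.\ centered variables multiplies their $L^q$ norm by at most $C\sqrt{q/k}$.

\begin{lemma}\label{lem:interp}
There is a signed measure $w$ on $p+1$ points of $[-\frac12,\frac12]$ with $\|w\|\le4p^3$ and $\int P\,dw=P'(0)$ for all polynomials $P$ of degree at most $p$. For $H\ge1$, there is $\omega$ on $p+1$ points of $[-H,H]$ with $\|\omega\|\le2p^3/H$ and $\int P\,d\omega=P(1)-P(0)$ for the same polynomials.
\end{lemma}
\begin{proof}
Use Lagrange interpolation at the Chebyshev nodes $r_i$ of $[-H,H]$. The Lebesgue constant is at most $2p$, so Markov's polynomial inequality gives $\sup_{[-H,H]}|P'|\le(2p^3/H)\max_i|P(r_i)|$. Take $P(r_i)$ to be the sign of the $i$th weight. For the first claim, use $H=\frac12$.
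\end{proof}

Let $U_r\Phi(z)=\E\Phi(rz+\sqrt{1-r^2}Z)$. This operator is a contraction on each $L^q(\gamma)$, and it multiplies the degree-$k$ Hermite component of $\Phi$ by $r^k$. We will also use the following consequence of H\"older's inequality:
\begin{equation}\label{eq:holder}
\|X\|_2\le2^{-p}M,\quad\|X\|_{2L}\le M\quad\Longrightarrow\quad\|X\|_L\le2^{-L^2}M.
\end{equation}

\begin{lemma}\label{lem:absorb}
Let $\Theta\in\R^d$ be a $K$-Lipschitz function of a Gaussian seed, let $Z\sim\gamma$ be independent of it, and let $K\le\varsigma/2$. Then
$W_2^2(\Theta+\varsigma Z,\,\E\Theta+\varsigma Z)\le2K^4d/\varsigma^2$.
\end{lemma}
\begin{proof}
We may assume $\varsigma=1$ and $\E\Theta=0$. Let $\Theta'$ be an independent copy of $\Theta$. The chi-squared divergence of $\Theta+Z$ from $\gamma$ satisfies
\[
1+\chi^2=\E e^{\Theta\cdot\Theta'}\le\E e^{K^2|\Theta|^2/2}=\E e^{KZ\cdot\Theta}\le\E e^{K^4|Z|^2/2}=(1-K^4)^{-d/2}.
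\]
Talagrand's inequality gives $W_2^2\le2\log(1+\chi^2)\le2K^4d$.
\end{proof}

\section{Proofs from Section~\ref{sec:upper}}

\subsection{Proofs of Lemma~\ref{lem:fors}, Proposition~\ref{prop:obs} and Corollary~\ref{cor:obs}}

\begin{proof}[Proof of Lemma~\ref{lem:fors}]
Let $\bar\ell(x)\in[-1,1]$ be the conditional mean of the clipped variable. Since $\E(|W|-1)_+^2\le\E|W|^L\le e^{-2L}$, we have $\|\bar\ell-\ell\|_2\le2e^{-L}$. Also $\E e^{\bar\ell}\ge1/e$. The total variation error is therefore at most
$e\,\E|e^{\bar\ell}-e^\ell|\le e\,\|\bar\ell-\ell\|_2\|e^{\bar\ell}+e^\ell\|_2=O(e^{-L})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
Let $m=\E[Z\phi(Z)]$, so that $|m|\le b$. With $w$ from Lemma~\ref{lem:interp} and fresh $Z_r\sim\gamma$, define
\begin{equation}\label{eq:est}
\mathcal E(z)=\int\wh\phi\big(rz+\sqrt{1-r^2}\,Z_r\big)\,w(dr).
\end{equation}
Let $z\sim\gamma$. Each argument of $\wh\phi$ has law $\gamma$, and $\int dw=0$, so $\|\mathcal E(z)\|_L\le4p^3b$.

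The conditional mean of $\mathcal E(z)$ is $\int U_r\phi(z)\,w(dr)$. This operator preserves the degree-one component $m\cdot z$ and removes the other components of degree at most $p$. It multiplies the remaining components by at most $4p^32^{-p}$ in absolute value. Hence
\begin{equation}\label{eq:bias}
\|\E[\mathcal E(z)\mid z]-m\cdot z\|_2\le4p^32^{-p}b.
\end{equation}
For $0<\theta\le\theta_0=1/(4e^2p^3)$, apply Lemma~\ref{lem:fors} with $q=\gamma$, $W=\theta\mathcal E(z)/b$ and $\ell(z)=\theta m\cdot z/b$. This samples from $\N(\theta m/b,I)$. Finally, take $k'=\lceil b^2/(\theta_0\varsigma)^2\rceil$ and $\theta=b/(\varsigma\sqrt{k'})$. Average $k'$ such samples and multiply by $b/\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obs}]
Draw $\omega\sim|w|/\|w\|$ and $Z'\sim\gamma$. With the sign of $w$ at $\omega$, set
\[
\wh\phi(z)=\pm\|w\|\,t_\omega^{-1/2}\big[\wh f(x_\omega+\sqrt{t_\omega}z)-\wh f(x_\omega+\sqrt{t_\omega}Z')\big].
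\]
Gaussian integration by parts gives $\E[Z\phi(Z)]=\Theta$. By \eqref{eq:MP} and $|\nabla f(x)|\le\sqrt D+\frac32|x|$, we may take $b=\tO(\|w\|(\sigma/\sqrt t+\sqrt D))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tilt}}

Let $m=\E\nabla g(Z)=\E[Zg(Z)]$, so that $|m|\le A+1$. Proposition~\ref{prop:obs} applies to $\phi=g$ with $b=\tO(1+\sigma+A)$. It samples from $q=\N(-m,I)$ at cost $\tO(b^2)$.

The target is proportional to $qe^\ell$, where $\ell(x)=m\cdot x-g(x)+\text{const}$ and we choose the constant so that $\E_q\ell=0$. We have $|\nabla\ell(x)|\le\eta(|x|+\sqrt d)$. Thus \eqref{eq:MP} and $\eta\sqrt D\le L^{-C}$ give $\|\ell\|_L\le1/100$ and $\E_qe^{2\ell}\le2$.

Given $x\sim q$, draw an independent $x'\sim q$. Then $z=(x-x')/\sqrt2$ has law $\gamma$. Keeping $x,x'$ fixed, let $W$ be the average of $\tO(b^2)$ independent copies of
\[
\wh g(x')-\wh g(x)+\sqrt2\,\mathcal E(z),
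\]
where $\mathcal E$ is \eqref{eq:est} for $g$. Then $\E[W\mid x,x']=\ell(x)-\ell(x')+\mathsf b(z)$, and \eqref{eq:bias} and \eqref{eq:holder} give $\|\mathsf b\|_L\le e^{-L}$. Each copy deviates from its conditional mean by $\tO(b)$ in $L^L$, so the averaging reduces this deviation to $1/100$. Therefore $\|W\|_L\le e^{-2}$ and $\|\E[W\mid x]-\ell(x)\|_2\le e^{-L}$. Lemma~\ref{lem:fors} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:core}}

We first analyze the \emph{ideal} algorithm, in which all observations are exact. We then implement it. Write $R(y)=\sqrt D+|y|$.

We use three standard facts. The field $\nabla P_tf$ is $\frac32$-Lipschitz. For $t\le1$, the function $f_t=-\log P_te^{-f}$ satisfies $\frac13I\preceq\nabla^2f_t\preceq\frac32I$, by the Brascamp--Lieb and Cram\'er--Rao inequalities. Finally, $\nabla f_t(x)$ is the mean of $\nabla f$ under $\pi_{t,x}\propto e^{-f}\,\N(x,tI)$.

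\begin{lemma}[The sketch]\label{lem:sketch}
The sketch at $y$ has the following properties.
\begin{enumerate}
\item[(a)] $\|\sup_s|x(s)-y|\|_L=\tO(\sqrt h\,R(y))$ and $\|S_1-ha_0\|_L=\tO(h^{3/2}R(y))$. For $j\ge2$, $\|S_j\|_L=\tO(t_j\sqrt h\,R(y))$.
\item[(b)] Adding a path $u$ to $B$ changes $x(s)$ by $u(s)+O(h\|u\|_\infty)$, and changes $S_j$ by $O(t_j\|u\|_\infty)$. In particular, $x_j$ is $C\sqrt h$-Lipschitz and $S_j$ is $Ct_j\sqrt h$-Lipschitz in the seed.
\item[(c)] $|\nabla f_h(y)-\sum_{j=0}^JF_j(y)|=\tO(h^2R(y))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $M=\sup_s|x(s)-y|$. We have $|a_0|\le CR(y)$ and $|a_s-a_0|\le\frac32(M+\sqrt{hd})$. Summing the shifts gives
\[
M\le\|B\|_\infty+h|a_0|+\tfrac32h(M+\sqrt{hd}).
\]
We apply this first on finitely many intervals, where the supremum is finite. It yields the bound on $M$, and the bounds on the shifts follow because $|I_{j-1}|=t_j$. It also shows that $\|x(s)-y-B_s\|_2\le ChR(y)$.

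(b) Let $M'$ be the largest change in the path. The change in $S_j$ is at most $\frac32t_jM'$. Hence $M'\le\|u\|_\infty+\frac32hM'$, which gives both claims. A path of Cameron--Martin norm one has $\|u\|_\infty\le\sqrt h$.

(c) The measure $\pi_{t,x}$ is $(1/t)$-strongly log-concave. The Talagrand and log-Sobolev inequalities \cite{BGL14} give $W_2(\N(x,tI),\pi_{t,x})\le t\|\nabla f(x+\sqrt tZ)\|_2$. Thus
\begin{equation}\label{eq:first}
|\nabla f_t(x)-\nabla P_tf(x)|\le CtR(x).
\end{equation}
The F\"ollmer process $dX_s=-\nabla f_{h-s}(X_s)\,ds+dB_s$, $X_0=y$, ends with law $\pi_{h,y}$. By Gr\"onwall's inequality, $\|X_s-y-B_s\|_2\le ChR(y)$, and so $\|X_s-x(s)\|_2\le ChR(y)$.

The shifts sum to $\int_0^ha_s\,ds$. Using \eqref{eq:first}, we obtain
\[
\|X_h-x(h)\|_2\le\int_0^h\|\nabla f_{h-s}(X_s)-\nabla P_{h-s}f(x(s))\|_2\,ds\le Ch^2R(y).
\]
It follows that $|\nabla f_h(y)-\E\nabla f(x(h))|\le Ch^2R(y)$.

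Since $\E\nabla P_{t_{j+1}}f(x_{j+1})=\E\nabla P_{t_j}f(x_j-S_j)$, telescoping gives $\E\nabla f(x(h))=\sum_{j\ge0}F_j(y)$. By (a) and $t_J\le h^{3/2}$, the terms with $j>J$ sum to $\tO(h^2R(y))$.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}[The amplified shift]\label{lem:amp}
For $2\le j\le J$, with $t=t_j$ and $H=\sqrt{h/t}$,
\begin{gather*}
|F_j(y)-G_j(y)-V_j(y)|=\tO(h^2R(y)),\qquad |G_j(y)|+|V_j(y)|=\tO(t\sqrt h\,R(y)),\\
\|Q-\E Q\|_L=\tO(h^2R(y)/H^2).
\end{gather*}
\end{lemma}
\begin{proof}
Put $\Gamma=t\sqrt h\,R(y)$. For $k=0,1$, let
\[
A_k=\int r^k\,\nabla P_{t(r)}f(x_j-r\wh S)\,\lambda(dr).
\]
We claim that
\begin{equation}\label{eq:Ak}
\|A_k\|_L=\tO(H^k\Gamma).
\end{equation}
Replacing $\wh S$ by $\varsigma\xi$ changes $A_k$ by at most $\frac32|S_j|\int|r|^{k+1}|\lambda|(dr)=\tO(H^k|S_j|)$. After this replacement the integral is
\[
\int r^k\,U_{-r/(2H)}\Phi(\xi)\,\lambda(dr),\qquad\Phi(z)=\nabla f(x_j+\sqrt tz).
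\]
Condition on $x_j$, which is independent of $\xi$. The Hermite components of $\Phi$ of degree less than $p$ are annihilated. The others are multiplied by at most $\|\lambda\|H^k2^{-p}$ in absolute value. Also $\|\Phi-\E\Phi\|_{2L}=\tO(\sqrt{td})$, uniformly in $x_j$. By \eqref{eq:holder}, this integral has $L^L$ norm at most $2^{-L^2}\tO(H^k\sqrt{td})\le H^k\Gamma$. Together with Lemma~\ref{lem:sketch}(a), this proves \eqref{eq:Ak}.

Averaging over $\xi$ turns $\nabla P_{t(r)}f(x_j-r\wh S)$ into $\nabla P_tf(x_j-rS_j)$. Hence $F_j=G_j+\E A_0$.

The differential of $Q$ with respect to the seed is
\begin{equation}\label{eq:dQ}
dQ=A_0\cdot dx_j-A_1\cdot(dS_j+\varsigma\,d\xi).
\end{equation}
Decompose $B$ into $Z$, its bridge on $I_0$, and its later increments. These are independent. Lemma~\ref{lem:sketch}(b) gives $\partial_Zx_j=\sqrt{s_1}\,(I+O(h))$ and $\partial_ZS_j=\sqrt{s_1}\,O(t)$ in operator norm. Integration by parts gives $V_j=\E[\partial_ZQ]/\sqrt{s_1}$. Since $tH\le h$,
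\[
|V_j-\E A_0|\le Ch\,\E|A_0|+Ct\,\E|A_1|=\tO(h\Gamma).
\]
This proves the first assertion. The second follows from \eqref{eq:Ak} and $|F_j|\le\frac32\E|S_j|$.

For the third, \eqref{eq:dQ} gives $|\partial Q|\le C\sqrt h\,|A_0|+C(t\sqrt h+\varsigma)|A_1|$. We have $H(t\sqrt h+\varsigma)\le C\sqrt h$. Thus \eqref{eq:MP} and \eqref{eq:Ak} yield
$\|Q-\E Q\|_L=\tO(\sqrt h\,\Gamma)=\tO(h^2R(y)/H^2)$.
\end{proof}

\begin{lemma}[One call]\label{lem:call}
Consider a module with force $F$ and period $\tau$. Then $\tau|F(y)|=\tO(h^2R(y))$ for all $y$. Moreover, fix its input path on $I$, and let $R_I=\sup_IR(Y_s)$ and $o_I=\sup_{s,s'\in I}|Y_s-Y_{s'}|$. Its observation can be written as
\[
\int_IF(Y_s)\,ds+\sqrt{2\tau/n}\,\zeta+e,
\]
where $\zeta\sim\gamma$, $\E e=0$ and $\E|e|^2=\tO\big(\tau\,(h^4R_I^2+h^3o_I^2)\big)$.
\end{lemma}
\begin{proof}
We have $|F_0|\le CR$ and $|F_1|\le\frac32\E|S_1|=\tO(hR)$. For $G_j$ and $V_j$, use Lemma~\ref{lem:amp} and $\tau=h^2/t_j$. This proves the first claim.

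We next show that $e_1=\E[\Theta\mid s^*]-\int_IF(Y_s)\,ds$ is centered and satisfies the stated bound.
\begin{itemize}
\item For $F_0$, it vanishes.
\item For $G_j$ and $V_j$, we have $\E[\Theta\mid s^*]=\tau F(Y_{s^*})$. So $e_1$ is centered, with second moment $\tO(\tau^2t_j^2hR_I^2)=\tO(\tau h^4R_I^2)$.
\item For $F_1$, put $m=\nabla P_hf(y_0)$ and $\bar F(y)=\nabla P_hf(y-hm)-\nabla P_hf(y)$. Then
\[
\E[\Theta\mid s^*]=\int_I\bar F(Y_s)\,ds+\tau\,(F_1-\bar F)(Y_{s^*}),
\]
so $e_1$ is centered. The bound follows from
$|F_1(y)-\bar F(y)|\le\frac32\E|S_1-hm|=\tO(h^{3/2}R(y)+h|y-y_0|)$.
\end{itemize}

Now condition on $s^*$. For $F_0$ and $V_j$, the vector $\Theta$ is deterministic. For $F_1$, it is $C\tau\sqrt h$-Lipschitz in its seed, by Lemma~\ref{lem:sketch}(b). For $G_j$, each point $x_j-r\wh S$ is $C\sqrt h$-Lipschitz, so $\Theta$ is $\tO(\tau\sqrt h/H)$-Lipschitz. In both cases the constant is $\tO(h\sqrt\tau)$.

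By Lemma~\ref{lem:absorb}, the observation can therefore be coupled with $\E[\Theta\mid s^*]+\sqrt{2\tau/n}\,\zeta$ so that their difference $e_2$ satisfies $\E|e_2|^2=\tO(\tau h^4d)$. The two means agree, so $e_2$ is centered. Take $e=e_1+e_2$.
\end{proof}

\paragraph{Accuracy of the ideal algorithm.}
Order the calls by time, and apply Lemma~\ref{lem:call} conditionally on everything drawn in earlier calls, including their bridges and couplings. The vectors $\zeta$ are then independent, and the errors $e$ are martingale differences. The vectors $-\sqrt{2\tau/n}\,\zeta$ and the bridges form $n$ independent Brownian motions of rate $2/n$. Write their sum as $\sqrt2\,\bar B$. Then
\[
Y_s=-\int_0^s\nabla f_h(Y_u)\,du+\sqrt2\,\bar B_s+E_s.
\]
Let $R_*=\sup_{s\le L}R(Y_s)$. The error $E_s$ has three parts.
\begin{itemize}
\item The difference between $\nabla f_h$ and the sum of the forces contributes $\tO(h^2R_*)$, by Lemmas~\ref{lem:sketch}(c) and~\ref{lem:amp}.
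\item Applying a force one period late contributes at most $2\tau\sup_s|F(Y_s)|=\tO(h^2R_*)$.
\item Each module contributes the linear interpolation of the partial sums of its errors $e$. We bound these by Doob's inequality.
\end{itemize}

Let $\bar Y$ solve the same equation with $E=0$, and set $U=Y-E-\bar Y$. The Hessian bounds on $f_h$ give $\frac d{ds}|U|\le-\frac13|U|+\frac32|E|$. Consequently $\sup|Y-\bar Y|\le6\sup|E|$.

The same comparison, applied to $\bar Y$ and the gradient flow, gives $\|\sup_{s\le L}|\bar Y_s|\|_L=\tO(\sqrt D)$. Hence the oscillation of $\bar Y$ on an interval of length $h$ is $\tO(\sqrt{hD})$ in $L^2$. In the proof of Lemma~\ref{lem:call}, the term $o_I$ arises only for $F_1$, whose period is $h$.

Let $\mathcal X=\|\sup_{s\le L}|Y_s-\bar Y_s|\|_2$. It is finite, because there are finitely many calls and each grows at most linearly in its input. The estimates above give
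\[
\mathcal X\le\tO\big(h^2(\sqrt D+\mathcal X)+h^{3/2}(\sqrt{hD}+\mathcal X)\big).
\]
By the choice of $h$, this implies $\mathcal X=\tO(h^2\sqrt D)\le\eps/2$. Synchronous coupling shows that $\bar Y_L$ is within $Ce^{-L/3}\sqrt D\le\eps/2$ in $W_2$ of its stationary law $\mu_f*\N(0,hI)$. So the law $\nu$ of the ideal output has the required accuracy.

\paragraph{Implementation and cost.}
Except with probability $\eps^2+e^{-L}$, the ideal path satisfies $\sup|Y_s|\le1+e\,\|\sup|\bar Y_s|\|_L=\tO(\sqrt D)$. For inputs in this range, Lemma~\ref{lem:sketch}(a) shows that all sketch points and amplified points have norm $\tO(\sqrt D)$, except with negligible probability. We can thus couple the implementation with the ideal algorithm, call by call, with the stated total error.

Corollary~\ref{cor:obs} gives the following costs.
\begin{itemize}
\item The shift $S_i$ has mass $O(t_i)$ and smoothing scales at least $t_i$. A sketch up to level $J$ therefore costs $\tO(1+\sigma^2+hD)$.
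\item A call for $F_0$ costs $\tO(1+h\sigma^2+h^2D)$. There are $\tO(1/h^2)$ calls.
\item A call for $F_1$ costs $\tO(1+\sigma^2+hD)$. There are $\tO(1/h)$ calls.
\item Generating $\wh S$ and observing $\tau\Xi$ each cost $\tO(1+H^2\sigma^2+hD)$. There are $\tO(1/(hH^2))$ calls for $G_j$.
\end{itemize}

It remains to implement $V_j$. Since $S_0=0$, we can generate the sketch with any prescribed value of $Z$. Given $x_j$ and $\wh S$, let $\wh Q$ be the average of $\lceil H^2(\sigma^2+tD)\rceil$ independent copies of
\[
\int\wh f\big(x_j-r\wh S+\sqrt{t(r)}\,Z_r\big)\,\lambda(dr).
\]
Each copy has mean $Q$ and deviates from it by $\tO(\sigma+\sqrt{tD})$ in $L^L$. So $\|\wh Q-Q\|_L=\tO(1/H)$. Lemma~\ref{lem:amp} and $h^2\sqrt D\le1$ also give $\|Q-\E Q\|_L=\tO(1/H)$.

Proposition~\ref{prop:obs} therefore applies to $\wh\phi=\tau\wh Q/\sqrt{s_1}$ with $b^2=\tO(\tau^2/(hH^2))=\tO(\tau)$. It needs only $\tO(1)$ evaluations of $\wh Q$. Every proposed argument in \eqref{eq:est} is marginally standard Gaussian, so the preceding bounds on the sketches still apply. Thus $V_j$ costs no more than $G_j$, up to logarithms.

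Summing over the $n=O(L)$ modules gives $\tO(D+\sigma^2/h+1/h^2)$ queries.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}

The proximal sampler with step $s$ alternates $Y\sim\N(X,sI)$ with $X\sim\pi_{s,Y}\propto e^{-f}\,\N(Y,sI)$. We use two known results.
\begin{itemize}
\item Each step divides the KL divergence to $\mu$ by at least $(1+s/\CLSI)^2$ \cite[Theorem 3]{CCSW22}. It does not increase the chi-squared divergence, by data processing.
\item If $g$ is $\beta$-smooth and $\log(1+\chi^2(\nu\|\mu_g))\le\Delta$, then $|\nabla g|^2\le64\beta(d+\Delta+L)$ with $\nu$-probability at least $1-e^{-L}$ \cite[Lemma C.6]{CCDR26b}.
\end{itemize}
Hence, for $s\le1/\beta$, every center $Y$ of the exact chain satisfies $|\nabla f(Y)|^2\le\beta D$, except with negligible probability.

\paragraph{The high-accuracy bound.}
Take $s=\eta/\beta$ with $\eta=L^{-C}D^{-1/2}$, and run $\tO(\kappa\sqrt D)$ steps. Implement each step by Theorem~\ref{thm:tilt}, with $g(z)=f(Y+\sqrt sz)$ and $A^2=\eta D$. The total cost is $\tO(\kappa D+\kappa\sqrt D\,\sigma^2)$.

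\paragraph{The exponent $1/4$.}
We may now assume $\kappa/\delta^2\le D$. Take $s=1/(2\beta)$ and run $N=O(\kappa L)$ steps, so that the exact chain has error at most $\delta/10$. Each step requires a sample from $\mu_{g_0}$, where $g_0(z)=f(Y+\sqrt sz)+|z|^2/2$.

We obtain it by a discrete form of stochastic localization \cite{Eld13}. Given $g_i$, draw $u_i\sim\mu_{g_i}*\gamma$ and set
\[
g_{i+1}(z)=g_i(u_i+z/\sqrt2)+|z|^2/4.
\]
By Bayes' rule, if $z\sim\mu_{g_{i+1}}$, then $u_i+z/\sqrt2$ has marginal law $\mu_{g_i}$. Moreover $\|\nabla^2g_i-I\|_{\rm op}\le2^{-i-1}$. The gradient bound above, applied to each $g_i$, shows that all these potentials are standard except with negligible probability. Each has a value oracle with parameter $\sigma$. After $L$ rounds, Theorem~\ref{thm:tilt} applies to $g_L-|\cdot|^2/2$ and samples from $\mu_{g_L}$ at cost $\tO(D+\sigma^2)$.

To draw $u_i$, apply Theorem~\ref{thm:core} with $\eps=\delta/(10\sqrt{NL})$ and add $\N(0,(1-h)I)$. By convexity of the KL divergence,
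\[
\mathrm{KL}\big(\nu*\N(0,(1-h)I)\,\|\,\mu_{g_i}*\gamma\big)\le\frac{\eps^2}{2(1-h)}\le\eps^2.
\]
Consider the intermediate process that uses this law whenever $g_i$ is standard, and the exact law otherwise. By the chain rule and Pinsker's inequality, it is within $\sqrt{NL}\,\eps=\delta/10$ of the exact process. In particular, it meets a nonstandard potential with probability at most $\delta/10$ plus a negligible term. Outside that event, it can be coupled with the algorithm with failure probability $NL\eps^2$ plus a negligible term.

The total error is below $\delta$. Finally, $1/h=\tO((\kappa D/\delta^2)^{1/4})$ and $1/h^2=\tO(D)$, which gives the query bound.\qed

\section{Proofs from Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}

We prove the two terms separately, which suffices after decreasing $c$. Throughout, $o(1)$ refers to $d\to\infty$, uniformly in $\sigma$.

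Let $v\sim\N(0,I/d)$, and let $\mathcal S=\{\frac12\sqrt d\le|x|\le2\sqrt d\}$. Fix a smooth cutoff $\zeta(x)=\zeta_0(|x|/\sqrt d)\in[0,1]$ that equals $1$ on $\mathcal S$ and vanishes unless $\frac14\sqrt d\le|x|\le4\sqrt d$. Let $c_0$ be a small absolute constant.

For each term we construct a random $f$ and a set $\mathcal T$. With probability $1-o(1)$, the function $f$ satisfies the conditions of the theorem and $\mu_f(\mathcal T)=1-o(1)$. On the other hand, the output lies in $\mathcal T$ with probability $o(1)$. Averaging then gives the required deterministic $f$.

\paragraph{The term $d$.}
Let $f(x)=|x|^2/2-c_0\sqrt d\,\zeta(x)\,v\cdot x$. If $|v|\in[0.99,1.01]$, its Hessian is $I+O(c_0)$. On $\mathcal S$, the density $\mu_f$ is proportional to that of $\N(c_0\sqrt d\,v,I)$. The complement of $\mathcal S$ has mass at most $e^{-cd+Cc_0d}=o(1)$. Thus $\mathcal T=\mathcal S\cap\{v\cdot x\ge c_0\sqrt d/2\}$ has mass $1-o(1)$.

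Reveal $v\cdot x$ exactly at each query. The posterior of $v$ stays Gaussian, with covariance at most $I/d$. Each measurement increases the expected squared norm of its mean by at most $1/d$. After $N$ queries, the output $X$ satisfies $\E[(v\cdot X)^21_{X\in\mathcal S}]\le4(N+1)$. For $N\le cd$ with $c$ small, $\PP(X\in\mathcal T)\le0.01$. This constant in place of $o(1)$ is enough for the averaging argument.

\paragraph{The term $d^{1/4}\sigma^2$: construction.}
With a large constant $C_1$, set
\[
\Lambda=d^{1/4},\quad\rho^2=C_1\Lambda\sqrt{d\log d},\quad a=\Lambda^2/\rho,\quad r=2\rho\sqrt{\log d},\quad K=d^{1/4}/\log^2d.
\]
These parameters satisfy
\begin{equation}\label{eq:params}
K=o(a^2),\qquad Kr^2/d=o(1),\qquad K\big(r^2/d+a^2/\Lambda^2\big)^2=o(1).
\end{equation}
Let $\psi$ be a centered Gaussian field, independent of $v$, with covariance $\Lambda^2e^{-|x-x'|^2/(2\rho^2)}$. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,-\frac14]$ and $0$ on $[-\frac18,\infty)$. Define
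\begin{gather*}
\Phi(s,u)=c_0a^2\tanh(s/a)\,\chi(u/\Lambda^2),\qquad
f(x)=\frac{|x|^2}2+\zeta(x)\big[\psi(x)-\Phi(v\cdot x,\psi(x))\big],\\
\mathcal T=\mathcal S\cap\{v\cdot x\ge c_0a/4\}.
\end{gather*}
The following three lemmas complete the proof.\qed

\begin{lemma}
With probability $1-o(1)$, we have $\frac12I\preceq\nabla^2f\preceq\frac32I$ and $\nabla f(0)=0$.
\end{lemma}
\begin{proof}
For $k=0,1,2$, consider the Gaussian process $\partial_u^k\psi(x)$, indexed by $|x|\le4\sqrt d$ and $|u|=1$. Its standard deviation is at most $C\Lambda\rho^{-k}$. Its canonical distance is at most $C\Lambda\rho^{-k}(|x-x'|/\rho+|u-u'|)$. By Dudley's bound and Gaussian concentration, with probability $1-o(1)$,
\[
\sup_{|x|\le4\sqrt d}\|\nabla^k\psi(x)\|_{\rm op}\le C\Lambda\rho^{-k}\sqrt{d\log d}=(C/C_1)\,\rho^{2-k}.
\]
Also $|v|\le1.01$ with probability $1-o(1)$. The bracket in the definition of $f$ then has Hessian norm at most
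\[
C/C_1+Cc_0\big(1+a\rho/\Lambda^2+a^2\rho^2/\Lambda^4+a^2/\Lambda^2\big)\le\tfrac14.
\]
Its value is $o(d)$ and its gradient is $o(\sqrt d)$, so the derivatives of $\zeta$ contribute $o(1)$. Finally, $\zeta$ vanishes near the origin.
\end{proof}

\begin{lemma}
With probability $1-o(1)$, we have $\mu_f(\mathcal T)=1-o(1)$.
\end{lemma}
\begin{proof}
Fix $v$ with $|v|\in[0.99,1.01]$. By the previous proof, $f-|\cdot|^2/2$ is uniformly $o(d)$, so $\mu_f(\mathcal S^c)=o(1)$. On $\mathcal S$, the measure $\mu_f$ is proportional to $e^{-\psi+\Phi}\gamma$.

Let $A=\mathcal S\cap\{v\cdot x\ge c_0a\}$. Then $\gamma(A)\ge e^{-0.55c_0^2a^2}$ for large $d$. The variable $M=\gamma(A)^{-1}\int_Ae^{-\psi}d\gamma$ has mean $e^{\Lambda^2/2}$. For independent $x,x'\sim\gamma(\cdot\mid A)$,
\[
\frac{\E M^2}{(\E M)^2}=\E\exp\big(\Lambda^2e^{-|x-x'|^2/(2\rho^2)}\big)
\le\exp\big(\Lambda^2e^{-d/(2\rho^2)}\big)+e^{\Lambda^2}\gamma(A)^{-2}e^{-cd}=1+o(1).
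\]
Here we split according to whether $|x-x'|^2\ge d$. So $M\ge\frac12e^{\Lambda^2/2}$ with probability $1-o(1)$.

Points with $\psi>-\Lambda^2/4$ contribute at most $e^{\Lambda^2/4}$ to $M$. At all other points of $A$, we have $\Phi\ge0.99c_0^2a^2$. Hence
\[
\int_Ae^{-\psi+\Phi}d\gamma\ge e^{\Lambda^2/2+0.4c_0^2a^2}.
\]
On $\mathcal S\setminus\mathcal T$ we have $\Phi\le c_0^2a^2/4$. By Markov's inequality, the integral over this set is at most $d\,e^{\Lambda^2/2+c_0^2a^2/4}$ with probability at least $1-1/d$. The ratio of the two integrals tends to zero.
\end{proof}

\begin{lemma}
If an algorithm makes $N\le K\sigma^2$ queries, then its output $X$ satisfies $\PP(X\in\mathcal T)=o(1)$.
\end{lemma}
\begin{proof}
Fix the internal randomness of the algorithm. We compare its interaction with a linear Gaussian experiment.

\emph{The linear experiment.}
At the query $x_t$, let $m_t$ be the current posterior mean of $\psi(x_t)$. Call the query \emph{active} if $m_t\le-\Lambda^2/16$. An active query at distance more than $r$ from all earlier centers becomes a new \emph{center}, and $v\cdot x_t$ is revealed exactly. We stop the experiment if the number of centers reaches $d$.

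Next let $s_t$ be the posterior mean of $v\cdot x_t$. Let $\alpha_t+\lambda_ts+\nu_tu$ be the first-order Taylor polynomial of $\Phi(s,u)$ at $(s_t,m_t)$. We have $|\lambda_t|\le a$ and $|\nu_t|\le1$, and the polynomial is zero if the query is inactive. Reveal
\[
O_t=\psi(x_t)+\N(0,\sigma^2/16),\qquad O_t'=\lambda_t\,v\cdot x_t+\N(0,\sigma^2/16).
\]
Answer the query with
\[
|x_t|^2/2+\zeta(x_t)\big[(1-\nu_t)O_t-O_t'-\alpha_t\big].
\]
The Gaussian noise in this expression has a known variance of at most $5\sigma^2/16$. Add independent Gaussian noise to bring the variance up to $\sigma^2$.

All measurements are linear, with coefficients determined by the past. The posteriors of $\psi$ and $v$ are therefore independent and Gaussian.

\emph{Comparison with the true oracle.}
Let
\[
e_t=\Phi(v\cdot x_t,\psi(x_t))-\alpha_t-\lambda_t\,v\cdot x_t-\nu_t\psi(x_t).
\]
Define a second experiment by adding $e_t$ to $O_t'$, while computing $m_t$, $s_t$ and the centers by the same functions of the transcript. Its answers are exactly $f(x_t)+\N(0,\sigma^2)$. By the chain rule, the KL divergence between the joint laws of $(\psi,v,\text{transcript})$ is $8\sigma^{-2}\sum_t\E e_t^2$. This and all later expectations refer to the linear experiment.

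An active query is within distance $r$ of a center whose inner product with $v$ is known. So the posterior variance of $v\cdot x_t$ is at most $r^2/d$. That of $\psi(x_t)$ is at most $\Lambda^2$. Taylor's theorem gives
\[
|e_t|\le C\big(|v\cdot x_t-s_t|+a|\psi(x_t)-m_t|/\Lambda^2\big)^2.
\]
Thus the conditional second moment of $e_t$ is at most $C(r^2/d+a^2/\Lambda^2)^2$.

For an inactive query, $|e_t|\le a^2\,1\{\psi(x_t)\le-\Lambda^2/8\}$, and the conditional second moment is at most $a^4e^{-\Lambda^2/512}$. By \eqref{eq:params}, the KL divergence is $o(1)$. It suffices to show that in the linear experiment, both stopping and $X\in\mathcal T$ have probability $o(1)$.

\emph{There are few centers.}
Write $\psi(x)=\langle g,\varphi(x)\rangle$, where $g$ is a sequence of independent standard Gaussians and $\varphi(x)\in\ell^2$ has norm $\Lambda$. Let $\bar g$ be the final posterior mean of $g$. If the current posterior covariance is $\Sigma\preceq I$, then $O_t$ increases the expected squared norm of the posterior mean by
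\[
\frac{|\Sigma\varphi(x_t)|^2}{\langle\varphi(x_t),\Sigma\varphi(x_t)\rangle+\sigma^2/16}\le\frac{16\Lambda^2}{\sigma^2}.
\]
Hence $\E|\bar g|^2\le16\Lambda^2K$.

Let $z_1,\dots,z_k$ be the centers, so that $k\le d$. Distinct centers satisfy $\langle\varphi(z_i),\varphi(z_j)\rangle\le\Lambda^2/d^2$, and therefore $|\sum_i\varphi(z_i)|^2\le2\Lambda^2k$. Each center had posterior mean at most $-\Lambda^2/16$ when it was selected. By the tower property and the Cauchy--Schwarz inequality,
\[
\frac{\Lambda^2}{16}\,\E k\le-\E\sum_i\psi(z_i)=-\E\Big\langle\bar g,\sum_i\varphi(z_i)\Big\rangle\le4\Lambda^2\sqrt{2K\,\E k}.
\]
Thus $\E k\le CK$, and the probability of stopping is at most $CK/d=o(1)$.

\emph{The hidden direction is not learned.}
Let $\bar v$ be the final posterior mean of $v$. Each exact measurement adds at most $1/d$ to the expected squared norm of the posterior mean. Consider an active query near a center $z$. The posterior covariance $\Sigma\preceq I/d$ satisfies $\Sigma z=0$, so $|\Sigma x_t|\le r/d$. The observation $O_t'$ therefore adds at most $16a^2r^2/(d^2\sigma^2)$. Inactive queries add nothing. By \eqref{eq:params},
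\[
d\,\E|\bar v|^2\le CK+16a^2Kr^2/d=o(a^2).
\]
The output is a function of the transcript, so
\[
\E\big[(v\cdot X)^21_{X\in\mathcal S}\big]\le4\big(d\,\E|\bar v|^2+1\big)=o(a^2).
\]
Markov's inequality gives $\PP(X\in\mathcal T)=o(1)$.
\end{proof}

\end{document}
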